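\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\oD}{\overline{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Tilt-stability of stable sheaves for an arbitrary $B$-field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H. Sun bounded the region in which a slope stable sheaf on a smooth
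projective variety can fail to be tilt-stable. His bound grows
quadratically with the twisting divisor $B$. We replace it by a bound
which is never larger, grows linearly with $B$, holds for all
polynomial slope (semi)stable torsion free sheaves, and is attained
in every rank. We also prove a lower bound. Together they locate the
largest wall of each such sheaf up to an error independent of $B$.
For a slope stable sheaf, the distance from its slope to the center
of this wall is a convex function of $B$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective variety $X$ of dimension $n\geq2$, an
ample divisor $H$ and an $\mathbb{R}$-divisor $B$. Tilt-stability, or
$\nu_{\alpha,\beta}$-stability, depends on these data and on two real
parameters $\alpha>0$ and $\beta$. It was constructed in
\cite{Bri,AB} for surfaces and in \cite{BMT,BMS} in higher dimension.
For $\alpha\gg0$ it agrees on torsion free sheaves with
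$p_{H,B}$-stability, a truncation of twisted Gieseker stability (see
Section \ref{S2}). Sun \cite[Question 1.2]{Sun} asked for an
effective form of this fact.

\begin{question}
Where in the $(\beta,\alpha)$-half plane is a given
$p_{H,B}$-(semi)stable sheaf tilt-(semi)stable?
\end{question}

To describe the known answer, put $\la u,v\ra=H^{n-2}uv/H^n$ for
divisor classes $u,v$. For a torsion free sheaf $E$ of rank $r$, write
$$\frac{c_1(E)}{r}-B=\mu H+\xi,\qquad \la\xi,H\ra=0,\qquad
b=\sqrt{-\la\xi,\xi\ra}.$$
Thus $\mu$ is the slope $\mu_{H,B}(E)$. We normalize the discriminant
$\Delta=\ch_1^2-2\ch_0\ch_2$ and the generalized discriminant
$\overline{\Delta}^B_H=(H^{n-1}\ch_1^B)^2-2H^n\ch_0\cdot H^{n-2}\ch_2^B$
as
$$D=D(E)=\frac{H^{n-2}\Delta(E)}{r^2H^n},\qquad
\oD=\frac{\overline{\Delta}^B_H(E)}{(rH^n)^2}=D+b^2.$$

Suppose that $E$ is $p_{H,B}$-semistable. The region $\beta<\mu$ is
swept out by the numerical walls of $E$, which are the nested
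semicircles
$$W_t:\quad(\beta-\mu+t)^2+\alpha^2=t^2-\oD,\qquad t>\sqrt{\oD}.$$
We measure the largest wall of $E$ by
$$t_B(E)=\inf\big\{t'\geq\sqrt{\oD}: E\text{ is tilt-semistable along
$W_t$ for all }t>t'\big\}.$$
Let $\mu^{\max}_{H,B}(E)$ be the largest slope less than $\mu$ of a
subsheaf of $E$, and fix $\delta$ with
$0<\delta\leq\mu-\mu^{\max}_{H,B}(E)$. This condition does not involve
$B$, and $\delta=1/(r^2H^n)$ always satisfies it. Set $T(0)=0$ and,
for $z>0$,
$$T(z)=\frac12\Big(\epsilon+\frac z\epsilon\Big),\quad\text{where }
\epsilon=\min\Big\{\delta,\sqrt{\frac{z}{r+1}}\Big\}.$$

\begin{theorem}[Sun {\cite[Theorem 1.3]{Sun}}]\label{sun}
If $E$ is $\mu_H$-stable, then $t_B(E)\leq T(\oD)$.
\end{theorem}

Sun states this as stability along vertical lines. In his first two
cases the left endpoint of $W_{T(\oD)}$ is $\beta_0=\mu-\oD/\delta$ and
$\beta_1=\mu-\sqrt{(r+1)\oD}$, respectively. His third case is $\oD=0$.

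When $b=0$, equality occurs in Theorem \ref{sun} in every rank
(Example \ref{ex1}). But $T(\oD)$ grows like $b^2$ if we move $B$, or
if we keep $B=0$ and tensor $E$ by line bundles. We show that the true
growth is linear, and that it is given by the threshold
$$\tau=\tau_B(E)=\min\big\{t\geq b:\la\xi+tH,\gamma_F\ra\geq0
\text{ for all }F\subset E\text{ with }\mu_{H,B}(F)<\mu\big\},$$
where $\gamma_F=c_1(E)/r-c_1(F)/\rk F$. For a $\mu_H$-stable sheaf on a
surface, $\tau$ is the least $t$ such that $\xi+tH$ is nef and $E$ is
slope semistable with respect to it. Put
$$\kappa=\max\Big\{0,\,b-\frac{\tau\delta}{b}\Big\},\qquad
t_0=\frac{\oD+\delta^2-\kappa^2}{2\delta},\qquad
t_1=\sqrt{b^2+\frac{(r+2)^2}{4(r+1)}D},$$
with $\kappa=0$ if $b=0$. Our main theorem reads as follows.

\begin{theorem}\label{main1}
Let $E$ be a $p_{H,B}$-(semi)stable torsion free sheaf. Put
$t_*=\max\{t_0,t_1\}$ if $\delta^2<\oD$, and $t_*=t_1$ otherwise. Then
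$E$ is $\nu_{\alpha,\beta}$-(semi)stable along $W_t$ for every $t>t_*$.
In particular this holds for all $\alpha>0$ when $\beta<\mu$ and
$$\beta\leq\mu-t_*-\sqrt{t_*^2-\oD}.$$
\end{theorem}

One always has $t_*\leq T(\oD)$, so Theorem \ref{main1} contains all
three cases of Sun's theorem. The inequality is strict if
$b^2>\tau\delta$, and also if $b>0$ and $\delta^2>\oD/(r+1)$. For
$b^2>\tau\delta$ the quadratic term in $t_0$ cancels:
\begin{equation}\label{t0}
t_0=\tau+\frac{D}{2\delta}-\frac\delta2\Big(\frac{\tau^2}{b^2}-1\Big).
\end{equation}
Both $t_0$ and $t_1$ are sharp. In every rank there are $\mu_H$-stable
sheaves with $t_B(E)=t_*=t_0$ for all large $b$, and others with $b>0$
and $t_B(E)=t_*=t_1$ (Section \ref{S7}).

The next theorem shows that for every sheaf the new bound is correct
up to an error which does not depend on $B$. Fix an integer $m\geq0$
such that $T_X(mH)$ is globally generated.

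\begin{theorem}\label{main2}
Let $E$ be a $p_{H,B}$-semistable torsion free sheaf. Then
$$\tau_B(E)-\frac{(r-1)D}{\delta}-\frac m2\ \leq\ t_B(E)\ \leq\ t_*
\ \leq\ \tau_B(E)+T(D).$$
If $E$ is $\mu_H$-stable, then $B\mapsto t_B(E)$ is a convex function,
and $t_B(E)\leq\tau_B(E)+t_{B_0}(E)$, where $B_0=c_1(E)/r$.
\end{theorem}

The last inequality carries any bound known at the single twist $B_0$
over to all twists. We do not claim that the constants in the lower
bound are optimal. That bound comes from a comparison which needs no
$\mu_H$-stability at all: up to explicit errors, tilt-stability along
$W_t$ is slope stability with respect to $(\xi+tH)H^{n-2}$.

\begin{theorem}\label{main3}
Let $E\in\Coh^{\beta H+B}(X)$ be a torsion free sheaf with $D\geq0$.
Let $(\beta,\alpha)\in W_t$, and put $c=\xi+tH$.
\begin{enumerate}
\item Suppose that $t>t_1$, and that $\la c,\gamma_F\ra>D$ for every
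non-zero subsheaf $F$ such that $E/F$ has dimension at least $n-1$.
Then $E$ is $\nu_{\alpha,\beta}$-stable.
\item Suppose that $E$ is $\nu_{\alpha,\beta}$-semistable. Then
$\la c,\gamma_F\ra\geq-(r-1)D$ for every non-zero saturated subsheaf
$F$, and $\la c+\frac m2H,C\ra\geq0$ for every effective divisor $C$.
\end{enumerate}
\end{theorem}

Like $\delta$, the threshold $\tau$ can be estimated from Chern
classes, and any upper bound may be used for it in Theorem
\ref{main1}. Let $\theta$ be the least $t\geq b$ such that
$\la\xi+tH,C\ra\geq0$ for all effective divisors $C$. Every $t$ with
$\xi+tH$ nef has these properties, so $\theta\leq\lambda b$ for a
constant $\lambda$ depending only on $(X,H)$.

\begin{proposition}\label{tau}
If $E$ is $\mu_H$-semistable, then
$$\theta\leq\tau\leq\max\big\{\theta,\,b\sqrt{r/2}\big\}
+\frac b\delta\sqrt{(r-1)D}.$$
If $E$ is $\mu_H$-stable, then
$\tau\leq\max\big\{\theta,\ b\sqrt{1+(r-1)D/\delta^2}\big\}$.
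\end{proposition}

We now compare with earlier work. For $B=0$, Feyzbakhsh
\cite[Section 3]{Fey} obtains the bound $T(\oD)$ in its semicircular
form. Kopper \cite{Kop} estimates the largest wall on a surface after
choosing $B$ with $b=0$; see also \cite[Section 4]{LM}. Coskun and
Huizenga \cite{CH} compute the Gieseker wall on a surface when $B$ is
fixed and the discriminant is sufficiently large, which is the regime
opposite to ours. Bertram and Martinez \cite{BeM} realize changes of
polarization on a surface by Bridgeland wall-crossing, and Theorem
\ref{main3} is an effective statement in that spirit. For line bundles
on surfaces, M\"akel\"a \cite{Mak} proved the exact criterion
conjectured by Arcara and Miles \cite{AM}. In that case his result is
more precise than ours.

The strategy is to keep the whole first Chern class of a destabilizing
subobject, and not only its degree. We take two tools from
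\cite{Mak}: destabilizers of minimal rank, and a Lorentzian estimate
for partial sums (Lemma \ref{lorentz}). They force the normalized
first Chern class of the image in $E$ into a solid hyperboloid. The
numbers $\delta$ and $\tau$ confine the same class to an intersection
of two half spaces, which misses the hyperboloid once $t>t_0$. So the
image has slope $\mu$. For $t>t_1$ the kernel then vanishes, by a
vector form of the degree count in \cite[Lemma 4.2]{CH}. The lower
bound uses the same hyperboloid for quotients of $E$.

\subsection*{Applications to duals and to vanishing}
Theorem \ref{main1} has the following consequences, to be compared
with \cite[Theorem 1.4 and Corollary 1.5]{Sun}.

\begin{corollary}\label{dual}
Let $E$ be a $\mu_H$-stable reflexive sheaf, and compute $t_*$ for the
dual sheaf $E^*$ and the divisor $-B$. Then $E[1]$ is
$\nu_{\alpha,\beta}$-stable whenever $\beta>\mu$ and
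$(\beta-\mu-t_*)^2+\alpha^2>t_*^2-\oD$.
\end{corollary}

\begin{corollary}\label{van}
Let $B=0$, and let $E$ be a $p_{H,0}$-semistable torsion free sheaf.
Then $H^{n-1}(X,E(K_X+lH))=0$ for every integer
$l>t_*+\sqrt{t_*^2-\oD}-\mu$.
\end{corollary}

\subsection*{Organization of the paper}
Section \ref{S2} recalls the stability notions. Section \ref{S3}
attaches a hyperboloid to each wall and proves the basic estimates.
Proposition \ref{tau} is proved in Section \ref{S4}, and Theorem
\ref{main1}, Theorem \ref{main3}(1) and the corollaries in Section
\ref{S5}. Section \ref{S6} contains the proofs of Theorem
\ref{main3}(2) and Theorem \ref{main2}. The examples are in Section
\ref{S7}.

\subsection*{Notation}
Sheaves are coherent, and $N^1(X)$ is the real vector space of
numerical divisor classes. The symbols $r,\mu,\xi,b,D,\oD$ and
$\gamma_F$ always refer to the sheaf $E\neq0$. We use $\gamma_F$ and
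$D(F)$ for any sheaf $F$ of positive rank. The cohomology sheaves of a
complex $U$ are $\mathcal{H}^j(U)$.

\section{Preliminaries}\label{S2}

\subsection{Divisor classes}
We have $\la H,H\ra=1$, and $\la\ ,\ \ra$ is negative definite on
$H^\perp\subset N^1(X)$ by the Hodge index theorem. Write
$u=\la u,H\ra H+u^\perp$, and put $|\eta|=\sqrt{-\la\eta,\eta\ra}$ for
$\eta\in H^\perp$. For $a\geq0$ consider the solid hyperboloid
$$\cC_a=\big\{u:\la u,H\ra\geq\sqrt{a^2+|u^\perp|^2}\big\}
=\big\{u:\la u,H\ra\geq0,\ \la u,u\ra\geq a^2\big\}.$$
The triangle and Cauchy--Schwarz inequalities in the Euclidean space
$\mathbb{R}\oplus H^\perp$ give
\begin{equation}\label{cone}
u\in\cC_a,\ v\in\cC_{a'}\quad\Longrightarrow\quad
u+v\in\cC_{a+a'}\ \text{ and }\ \la u,v\ra\geq aa'.
\end{equation}

\subsection{Stability for sheaves}
For $S\in N^1(X)$ put $\ch^S=e^{-S}\ch$. The slope of a sheaf $G$ is
$\mu_{H,S}(G)=\la H,\ch_1^S(G)\ra/\rk G$, or $+\infty$ if $G$ is
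torsion. Slope stability does not depend on $S$, and we call it
$\mu_H$-stability. A \emph{step} of $G$ is a member of its
Harder--Narasimhan filtration, $0$ and $G$ included. The largest and
smallest slopes of the factors are $\mu^+_{H,S}(G)$ and
$\mu^-_{H,S}(G)$.

\begin{theorem}[Bogomolov; see {\cite[Theorem 7.3.1]{HL}}]\label{bog}
Every $\mu_H$-semistable torsion free sheaf $G$ satisfies $D(G)\geq0$.
\end{theorem}

As in \cite{Sun}, a torsion free sheaf $E$ is
\emph{$p_{H,B}$-(semi)stable} if it is $\mu_H$-semistable and
$$\frac{H^{n-2}\ch^B_2(F)}{\rk F}<(\leq)\ \frac{H^{n-2}\ch^B_2(E)}{r}$$
for all subsheaves $F$ of slope $\mu$ with $0<\rk F<r$. Adding a
multiple of $H$ to $B$ does not change this notion. A $\mu_H$-stable
torsion free sheaf is $p_{H,B}$-stable for every $B$.

\subsection{Tilt-stability}
Let $\cT_\beta$ consist of the sheaves with $\mu^-_{H,B}>\beta$, and
$\cF_\beta$ of those with $\mu^+_{H,B}\leq\beta$. Both contain $0$. The
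extension closure of $\cT_\beta$ and $\cF_\beta[1]$ in the derived
category is an abelian category $\Coh^{\beta H+B}(X)$. Put
$$d=\frac{H^{n-1}\ch_1^{\beta H+B}}{H^n},\qquad
w=\frac{2H^{n-2}\ch_2^{\beta H+B}}{H^n}-\alpha^2\ch_0.$$
On this category $d\geq0$, and $d=0$ implies $w\geq0$ by Theorem
\ref{bog} (see \cite[Lemma 3.2.1]{BMT}). The tilt slope is
$\nu_{\alpha,\beta}=w/2d$, or $+\infty$ if $d=0$. An object $G$ is
\emph{$\nu_{\alpha,\beta}$-(semi)stable} if
$\nu_{\alpha,\beta}(F)<(\leq)\,\nu_{\alpha,\beta}(G/F)$ for all
subobjects $F\neq0,G$.

Let $G\in\cT_\beta$ be torsion free. By the long exact cohomology
sequence, the subobjects of $G$ in $\Coh^{\beta H+B}(X)$ are exactly
the maps of sheaves $F\to G$ with $F\in\cT_\beta$ and with kernel in
$\cF_\beta$. Such an $F$ is torsion free, and $d(F)>0$ if $F\neq0$.
The word \emph{subobject} will always refer to $\Coh^{\beta H+B}(X)$.
Kernels and images are taken in $\Coh(X)$ unless we say otherwise.

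\section{Walls and hyperboloids}\label{S3}

\subsection{The Lorentzian estimate}
Given $S\in N^1(X)$ and $\rho>0$, define the additive function
$$\phi=\phi_{S,\rho}=\frac{2H^{n-2}\ch_2^S}{H^n}-\rho^2\ch_0.$$
For a sheaf $G$ of positive rank put $u(G)=c_1(G)/\rk G-S$. Then
\begin{equation}\label{phi}
\phi(G)=\rk G\cdot\big(\la u(G),u(G)\ra-D(G)-\rho^2\big).
\end{equation}
The next lemma is M\"akel\"a's partial-sum estimate
\cite[Section 4]{Mak}, in the form that we need. We include a proof.

\begin{lemma}\label{lorentz}
Let $G\neq0$ be a torsion free sheaf.
\begin{enumerate}
\item If $\mu^-_{H,S}(G)>-\rho$ and $\phi(G/G')\geq0$ for every step
$G'$, then $\mu^-_{H,S}(G)\geq\rho$ and $u(G)\in\cC_\rho$.
\item If $\mu^+_{H,S}(G)<\rho$ and $\phi(G')\geq0$ for every step $G'$,
then $\mu^+_{H,S}(G)\leq-\rho$ and $-u(G)\in\cC_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Number the Harder--Narasimhan factors by increasing slope. Let the
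$j$-th factor have rank $r_j$ and $u=x_jH+\eta_j$ with
$\eta_j\in H^\perp$, so that $x_1<\dots<x_l$. Put
$z_j=\sqrt{\rho^2+|\eta_j|^2}$. By \eqref{phi} and Theorem \ref{bog},
$$P_j:=\sum_{i\leq j}r_i(x_i^2-z_i^2)\geq0\qquad(1\leq j\leq l).$$
From $P_1\geq0$ and $x_1>-\rho$ we get $x_1\geq\rho$. Since
$x-z\geq(x^2-z^2)/2x$ for $x>0$, summation by parts gives
$$\sum_jr_j(x_j-z_j)\geq\frac{P_l}{2x_l}
+\sum_{j<l}P_j\Big(\frac1{2x_j}-\frac1{2x_{j+1}}\Big)\geq0.$$
Thus $\sum r_jx_j\geq\sum r_jz_j\geq
\big((\rho\rk G)^2+|\sum r_j\eta_j|^2\big)^{1/2}$, that is,
$u(G)\in\cC_\rho$.

(2) Number the factors by decreasing slope, and apply the same argument
to $-u$.
\end{proof}

\begin{lemma}\label{step}
Let $G\neq0$ be a torsion free sheaf with $\phi(G)\geq0$.
\begin{enumerate}
\item If $\mu^-_{H,S}(G)>-\rho$, there is a step $G'\neq0$ with
$u(G')\in\cC_\rho$ such that either $G'=G$ or $\phi(G')>0$.
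\item If $\mu^+_{H,S}(G)<\rho$, there is a step $G'\neq G$ with
$-u(G/G')\in\cC_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the largest step $G'$ at which $\phi$ is maximal, and
apply Lemma \ref{lorentz}(1) to $G'$. For (2), take the smallest step
$G'$ at which $\phi$ is minimal, and apply Lemma \ref{lorentz}(2) to
$G/G'$.
\end{proof}

\subsection{The data of a wall}\label{data}
Let $E\in\cT_\beta$ be torsion free with $D\geq0$, and let
$(\beta,\alpha)\in W_t$. Its tilt slope is
\begin{equation}\label{nu}
\nu:=\nu_{\alpha,\beta}(E)
=\frac{(\mu-\beta)^2-\oD-\alpha^2}{2(\mu-\beta)}=\mu-\beta-t.
\end{equation}
In this situation we always take
$$S=B+(\mu-t)H,\qquad\rho=\sqrt{t^2-\oD}=\sqrt{\alpha^2+\nu^2},
\qquad c=u(E)=\xi+tH.$$
These data are constant along $W_t$. We have $\la c,c\ra=\rho^2+D$,
$c\in\cC_\rho$ and $\phi(E)=0$. For $F$ of positive rank,
$u(F)=c-\gamma_F$, and \eqref{phi} becomes
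\begin{equation}\label{affine}
\phi(F)=\rk F\cdot\big(\la\gamma_F,\gamma_F\ra-2\la c,\gamma_F\ra
+D-D(F)\big).
\end{equation}
Since $|\nu|<\rho$, sheaves in $\cT_\beta$ have
$\mu^-_{H,S}>-\nu>-\rho$, and sheaves in $\cF_\beta$ have
$\mu^+_{H,S}\leq-\nu<\rho$.

Expanding $\ch_2^S$ gives $\phi=w-2\nu d$. Hence $E$ is
$\nu_{\alpha,\beta}$-semistable if and only if $\phi(F)\leq0$ for all
subobjects $F$. It is $\nu_{\alpha,\beta}$-stable if and only if
$\phi(F)<0$ for all subobjects $F\neq0$ with $d(E/F)>0$.

\begin{lemma}\label{image}
Let $G\in\cT_\beta$ be torsion free.
\begin{enumerate}
\item The function $\phi$ is bounded above on the subobjects of $G$.
\item Let $F\to G$ be a non-zero subobject with kernel $K$ and image
$I$. Let $0\leq\varepsilon<\alpha^2$ and
$\rho'=\sqrt{\rho^2-\varepsilon}$. Suppose that
$\phi(F')\leq\phi(F)+\varepsilon$ for all subobjects $F'$ of $G$ with
$\rk F'<\rk F$. Then $I\neq0$, $\mu^-_{H,S}(F)\geq\rho'$,
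$\mu^+_{H,S}(K)\leq-\rho'$ if $K\neq0$, and
$$\ch_1^S(I)\in\cC_{(\rk I+2\rk K)\rho'}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the Harder--Narasimhan factors of a subobject $F$ have ranks
$r_j$ and $\mu_{H,B}$-slopes $\mu_j>\beta$. Theorem \ref{bog} gives
$w(F)\leq\sum r_j(\mu_j-\beta)^2\leq d(F)^2$. Now use
$0\leq d(F)\leq d(G)$.

(2) We have $I\neq0$ because $\cT_\beta\cap\cF_\beta=0$. Let $F'\neq F$
be a step of $F$, and let $K'\neq0$ be a step of $K$. Then $F'$ and
$F/K'$ lie in $\cT_\beta$, and their maps to $G$ have kernels
$F'\cap K$ and $K/K'$ in $\cF_\beta$. So they are subobjects of smaller
rank. Therefore $\phi(F/F')\geq-\varepsilon$ and
$\phi(K')\geq-\varepsilon$, and
$\phi_{S,\rho'}=\phi+\varepsilon\rk$ is non-negative on $F/F'$ and on
$K'$. As $|\nu|<\rho'$, Lemma \ref{lorentz} applies with $\rho'$ to $F$
and, if $K\neq0$, to $K$. It gives the two slope bounds, together with
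$$\ch^S_1(F)\in\cC_{\rho'\rk F},\qquad-\ch_1^S(K)\in\cC_{\rho'\rk K}.$$
Add these two classes and use \eqref{cone}.
\end{proof}

\section{Bounds for the threshold}\label{S4}

The estimates of this section are of the kind used to bound walls in
the ample cone; see \cite[Section 4.C]{HL}. We first recover
Bogomolov's instability theorem (cf. \cite[Theorem 7.3.3]{HL}).

\begin{lemma}\label{inst}
Let $G$ be torsion free with $D(G)<0$. There is a step $G'\neq0,G$ such
that $u(G')-u(G)$ and $u(G)-u(G/G')$ are non-zero elements of $\cC_0$.
\end{lemma}

\begin{proof}
The two differences do not depend on $S$, and they are positive
multiples of each other. Take $S=c_1(G)/\rk G$ and $\rho^2=-D(G)$, so
that $u(G)=0$ and $\phi(G)=0$. Let $G^+\neq G$ be the step formed by
the factors with $\mu_{H,S}>0$. If $\phi(G^+)>0$, apply Lemma
\ref{step}(1) to $G^+$. Otherwise apply Lemma \ref{step}(2) to $G/G^+$.
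The resulting step of $G$ differs from $0$ and $G$ because
$0\notin\cC_\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tau}]
The subsheaves $E(-C)$ show that $\theta\leq\tau$. Let $F\subset E$ have
rank $f>0$ and saturation $\overline F$. Then
\begin{equation}\label{sat}
\gamma_F=\gamma_{\overline F}+C/f,
\end{equation}
where $C=c_1(\overline F/F)$ is effective or zero, and
$\la H,\gamma_{\overline F}\ra\geq0$.

Suppose that $F$ is saturated and that $Q=E/F$ has rank $q>0$. Write
$\gamma_F=xH+\eta$ with $\eta\in H^\perp$, and note that
$\gamma_Q=-\frac fq\gamma_F$. Let $G_j$ run over the Harder--Narasimhan
factors of $F$ and of $Q$, with ranks $r_j$ and
$\gamma_{G_j}=x_jH+\eta_j$. The factors of $F$ have $x_j\geq0$ and
$\sum r_jx_j=fx$. Those of $Q$ have $x_j\leq0$ and $\sum r_jx_j=-fx$.
So $\sum r_jx_j^2\leq2f^2x^2$. The convexity of $|\cdot|^2$, the
additivity of $\ch_2^{c_1(E)/r}$ and Theorem \ref{bog} give
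$$\frac{rf}{q}|\eta|^2\leq\sum r_j|\eta_j|^2
\leq rD+\sum r_jx_j^2\leq rD+2f^2x^2.$$
Hence $|\eta|\leq\sqrt{(r-1)D}+x\sqrt{r/2}$. By \eqref{sat}, every
non-zero subsheaf $F$ now satisfies
$$-\la\xi,\gamma_F\ra\leq b\sqrt{(r-1)D}
+\max\big\{\theta,b\sqrt{r/2}\big\}\la H,\gamma_F\ra.$$
Since $\la H,\gamma_F\ra\geq\delta$ when $\mu_{H,B}(F)<\mu$, the first
assertion follows.

Let $E$ be $\mu_H$-stable, let $\tau'$ be the bound in the second
assertion, and put $A=\xi+\tau'H\in\cC_0$. Suppose that
$\la A,\gamma_F\ra<0$ for some $F$. By \eqref{sat} we may take $F$
saturated, and then $0<f<r$. The possible values of
$x=\la H,\gamma_F\ra$ are positive and discrete, so we may take $x$
minimal. If $D(F)<0$ or $D(Q)<0$, Lemma \ref{inst} yields a saturated
subsheaf $F_1\neq0,E$, contained in $F$ or containing $F$, with
$$\gamma_{F_1}=a(\gamma_F-v),\qquad0<a\leq1,\quad0\neq v\in\cC_0.$$
As $\la A,v\ra\geq0$ and $\la H,v\ra>0$, this contradicts minimality.
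So $D(F),D(Q)\geq0$, and the identity
$$rD=fD(F)+qD(Q)-\frac{rf}{q}\la\gamma_F,\gamma_F\ra$$
gives $|\eta|^2\leq x^2+(r-1)D$. Since $x\geq\delta$, we obtain
$-\la\xi,\gamma_F\ra\leq b|\eta|\leq\tau'x$, a contradiction.
\end{proof}

\section{Tilt-stability of $p_{H,B}$-stable sheaves}\label{S5}

We keep the assumptions and notation of Section \ref{data}. Observe
that $t>t_1$ is equivalent to $4(r+1)\rho^2>r^2D$.

\begin{proposition}\label{key}
Assume $t>t_1$. Suppose that every non-zero subsheaf $G\subset E$ with
$u(G)\in\cC_\rho$ satisfies $\phi(G)\leq0$ and has the same first Chern
class as its saturation. Then every subobject $F\neq0$ of $E$ with
$\phi(F)\geq0$ is a subsheaf with $u(F)\in\cC_\rho$.
\end{proposition}

\begin{proof}
Suppose first that $F\to E$ is injective. The step given by Lemma
\ref{step}(1) has $\phi\leq0$ by hypothesis, so it is $F$ itself, and
$u(F)\in\cC_\rho$. In particular
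\begin{equation}\label{subs}
\phi(G)\leq0\quad\text{for every subsheaf $G\subset E$ with }
G\in\cT_\beta.
\end{equation}

Now suppose that some subobject with $\phi\geq0$ has a non-zero kernel,
and let $F$ be one of minimal rank. By minimality and \eqref{subs}, all
subobjects of smaller rank have $\phi\leq0$. Lemma \ref{image}(2) with
$\varepsilon=0$ shows that the image $I$ of $F$ satisfies
$\ch_1^S(I)\in\cC_{(\rk I+2)\rho}$. Hence $u(I)\in\cC_\rho$, and the
saturation $J$ of $I$ has $\ch_1^S(J)=\ch_1^S(I)$.

The sheaves $J$ and $Q=E/J$ lie in $\cT_\beta$. So does the preimage
$E'\subset E$ of any step $Q'$ of $Q$, and \eqref{subs} gives
$\phi(Q/Q')=-\phi(E')\geq0$. By Lemma \ref{lorentz}(1) we have
$\ch_1^S(Q)\in\cC_{\rho\rk Q}$, which also holds if $Q=0$. Therefore
$$rc=\ch_1^S(J)+\ch_1^S(Q)\in\cC_{(r+2)\rho}.$$
This says $r^2(\rho^2+D)\geq(r+2)^2\rho^2$, contrary to $t>t_1$.
\end{proof}

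For $x>0$ put $\kappa(x)=\max\{0,b-\tau x/b\}$, with $\kappa(x)=0$ if
$b=0$, and
$$g(x)=\frac{\oD+x^2-\kappa(x)^2}{2x}.$$
Thus $t_0=g(\delta)$. Where $\kappa(x)>0$, the function $g$ is given by
\eqref{t0} with $x$ in place of $\delta$. Elsewhere
$g(x)=(\oD+x^2)/2x$. Since $\tau\geq b$, it follows that $g$ is
non-increasing on $(0,\sqrt{\oD}\,]$.

\begin{proof}[Proof of Theorem \ref{main1}]
Let $(\beta,\alpha)\in W_t$ with $t>t_*$. Then $E\in\cT_\beta$ and
$D\geq0$, because $E$ is $\mu_H$-semistable.

\medskip
\noindent{\bf Step 1.} {\em A non-zero subsheaf $G\subset E$ with
$u(G)\in\cC_\rho$ has slope $\mu$.}

Write $\gamma_G=xH+\eta$ with $\eta\in H^\perp$, and suppose $x\neq0$.
Then $x\geq\delta$. The condition $u(G)=(t-x)H+\xi-\eta\in\cC_\rho$ gives
$$x\leq t-\rho\qquad\text{and}\qquad(t-x)^2-|\xi-\eta|^2\geq t^2-\oD.$$
The first inequality shows $\delta^2\leq x^2<(t-\rho)(t+\rho)=\oD$, so
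$t_*\geq t_0$. By the definition of $\tau$,
$$b\,|\xi-\eta|\geq-\la\xi,\xi-\eta\ra=b^2+\la\xi,\gamma_G\ra
\geq b^2-\tau x.$$
Thus $|\xi-\eta|\geq\kappa(x)$, and the second inequality yields
$t\leq g(x)\leq g(\delta)=t_0$. This contradicts $t>t_*$.

\medskip
\noindent{\bf Step 2.} {\em Conclusion.}

A subsheaf $G$ of slope $\mu$ has the same first Chern class as its
saturation. If $\rk G<r$, then $\phi(G)\leq0$ by
$p_{H,B}$-semistability, and $\phi(G)<0$ in the stable case. If
$\rk G=r$, then $d(E/G)=0$ and $\phi(G)=-w(E/G)\leq0$. So Proposition
\ref{key} applies, and we obtain:
\begin{equation}\label{concl}
\text{every subobject $F\neq0$ with $\phi(F)\geq0$ is a subsheaf of
slope $\mu$.}
\end{equation}
Such an $F$ has $\phi(F)=0$, so $E$ is tilt-semistable. If $E$ is
$p_{H,B}$-stable, such an $F$ has rank $r$ and $d(E/F)=0$, so $E$ is
tilt-stable. The last assertion of the theorem holds because the
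points described there lie on walls $W_t$ with $t>t_*$.
\end{proof}

We record how $t_*$ compares with $T$.

\begin{lemma}\label{compare}
We have $t_*\leq T(\oD)$ and $t_*\leq\tau+T(D)$. The first inequality
is strict if $b^2>\tau\delta$, or if $b>0$ and $\delta^2>\oD/(r+1)$.
\end{lemma}

\begin{proof}
The function $(z+x^2)/2x$ is strictly decreasing for
$0<x\leq\sqrt z$. Hence $T(z)^2\geq\frac{(r+2)^2}{4(r+1)}z$. This gives
$t_1\leq T(\oD)$, strictly if $b>0$, and $t_1\leq b+T(D)\leq\tau+T(D)$.

Assume $\delta^2<\oD$. Then $t_0\leq(\oD+\delta^2)/2\delta\leq T(\oD)$.
The first of these inequalities is strict if $b^2>\tau\delta$, and the
second if $\delta^2>\oD/(r+1)$. Finally $b^2-\kappa(x)^2\leq2\tau x$, so
$$t_0\leq g(x)\leq\tau+\frac{D+x^2}{2x}\qquad(0<x\leq\delta).$$
Take $x=\min\{\delta,\sqrt{D/(r+1)}\}$ if $D>0$, and let $x\to0$ if
$D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(1)]
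Let $G\subset E$ have $u(G)\in\cC_\rho$. By \eqref{cone},
$\la c,c-\gamma_G\ra\geq\rho^2$, that is, $\la c,\gamma_G\ra\leq D$. So
$E/G$ is supported in codimension at least two. Hence $c_1(G)=c_1(E)$,
$d(E/G)=0$ and $\phi(G)\leq0$. Now apply Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dual}]
Let $\phi^*=\phi_{S,\rho}$ be the function attached to $E^*$, the
divisor $-B$ and the point $(-\beta,\alpha)$. This point lies on a wall
of $E^*$ with $t>t_*$. Put $\phi=\phi_{-S,\rho}$. Reflexive sheaves are
locally free outside codimension three, so for every torsion free
sheaf $N$
$$\phi^*(N^*)=\phi(N^{**})\geq\phi(N).$$
For the same reason, the tilt slopes of $E[1]$ and $E^*$ at the two
points are opposite, and $\phi=w-2\nu_{\alpha,\beta}(E[1])\,d$.

Let $U\neq0,E[1]$ be a subobject of $E[1]$. The quotient is $N[1]$ with
$0\neq N\in\cF_\beta$, and the map $E\to N$ has cokernel
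$\mathcal{H}^0(U)\in\cT_\beta$. We have $\phi(U)=\phi(N)$. If this
number is negative, then $d(U)>0$ and
$\nu_{\alpha,\beta}(U)<\nu_{\alpha,\beta}(E[1])<\nu_{\alpha,\beta}(N[1])$,
as required.

Suppose that $\phi(N)\geq0$. We have $\mu^-_{H,-B}(N^*)\geq-\beta$,
while the kernel $\mathcal{H}^0(U)^*$ of $N^*\to E^*$ is zero or has
$\mu^+_{H,-B}<-\beta$. After moving $(-\beta,\alpha)$ slightly to the
left along its wall, $N^*$ is therefore a subobject of $E^*$ with
$\phi^*(N^*)\geq0$. By \eqref{concl} it is a subsheaf of the same slope.
Both sheaves are reflexive and $E^*$ is $\mu_H$-stable, so $N^*=E^*$.
Then $E\to N\subset N^{**}$ is an isomorphism and $U=0$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{van}]
We argue as in \cite[Section 6]{Sun}. Choose $\beta$ with
$-l<\beta<\mu-t_*-\sqrt{t_*^2-\oD}$. By Theorem \ref{main1} and
Corollary \ref{dual}, both $E$ and $\cO_X(-lH)[1]$ are
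$\nu_{\alpha,\beta}$-semistable for all $\alpha>0$. For small $\alpha$
the first has positive tilt slope, by \eqref{nu}, and the second has
negative tilt slope. So $\Hom(E,\cO_X(-lH)[1])=0$, and Serre duality
gives the assertion.
\end{proof}

\section{The position of the largest wall}\label{S6}

We continue with the notation of Section \ref{data}.

\begin{lemma}\label{quot}
If $E$ is $\nu_{\alpha,\beta}$-semistable, then $u(Q)\in\cC_\rho$ for
every torsion free quotient sheaf $Q\neq0$ of $E$.
\end{lemma}

\begin{proof}
We have $Q\in\cT_\beta$. Let $\Phi$ be the supremum of $\phi$ on the
subobjects of $Q$, which is finite by Lemma \ref{image}(1). Given
$0<\varepsilon<\alpha^2$, choose a subobject $F'$ with
$\phi(F')\geq\Phi-\varepsilon$. Let $F$ be the image of
$F'\oplus E\to Q$ in $\Coh^{\beta H+B}(X)$. In that category $F/F'$ is a
quotient of $E$, so $\phi(F/F')\geq0$ and
$\phi(F)\geq\Phi-\varepsilon$. The map of sheaves $F\to Q$ is
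surjective, since $E\to Q$ factors through it. Lemma \ref{image}(2)
gives $u(Q)\in\cC_{\rho'}$ with $\rho'=\sqrt{\rho^2-\varepsilon}$. Let
$\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(2)]
Let $F$ be saturated of rank $f$. We may assume that $Q=E/F$ has rank
$q>0$. Then $u(Q)=c+\frac fq\gamma_F$. Lemma \ref{quot} and \eqref{cone}
give $\la c,u(Q)\ra\geq\rho^2=\la c,c\ra-D$. Hence
$\la c,\gamma_F\ra\geq-\frac qfD\geq-(r-1)D$.

For the second assertion we may take $C$ prime. The natural map
$T_X(mH)\to\cO_C(C+mH)$ is surjective on the smooth locus of $C$. So
$\cO_C(C+mH)$ has a non-zero section, and $\la C,C\ra\geq-m\la H,C\ra$.
Suppose that $\la c,C\ra<-\frac m2\la H,C\ra$. Then $C\notin\cC_0$ by
\eqref{cone}, and \eqref{affine} shows that $G=E(-C)$ has
$$\phi(G)=r\big(\la C,C\ra-2\la c,C\ra\big)>0.$$
Let $G^+$ be the step of $G$ with $G^+\in\cT_\beta$ and
$G/G^+\in\cF_\beta$. It is a subobject of $E$, so $\phi(G^+)\leq0$ and
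$\phi(G/G^+)>0$. By Lemma \ref{step}(2), $E$ has a torsion free
quotient $Q\neq0$ with $-u(Q(-C))=C-u(Q)\in\cC_\rho$. Adding
$u(Q)\in\cC_\rho$ gives $C\in\cC_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The upper bounds are Theorem \ref{main1} and Lemma \ref{compare}.

\medskip
\noindent{\bf Step 1.} {\em The lower bound.}

Suppose that $E$ is tilt-semistable at a point of $W_t$. Let
$F\subset E$ have $x=\la H,\gamma_F\ra>0$, so that $x\geq\delta$. By
\eqref{sat} and Theorem \ref{main3}(2),
$$\la\xi+tH,\gamma_F\ra\geq-(r-1)D-\frac m2x
\geq-\Big(\frac{(r-1)D}{\delta}+\frac m2\Big)x.$$
Since $t\geq b$, this shows $\tau\leq t+(r-1)D/\delta+m/2$.

\medskip
\noindent{\bf Step 2.} {\em Convexity.}

Let $E$ be $\mu_H$-stable. As $B$ and $t$ vary, the class $c=\xi+tH$
ranges over the convex set
$$\mathcal{U}=\big\{c\in N^1(X):\la c,H\ra>\sqrt{D+|c^\perp|^2}\big\}.$$
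It determines $S_c=c_1(E)/r-c$, $\rho_c=\sqrt{\la c,c\ra-D}$ and the
function $\phi_c$. Choose $(B,\beta,\alpha)$ with class $c$, and let
$h(c)\in[0,\infty)$ be the supremum of $\phi_c$ on the subobjects of
$E$. This is a relative of the Chern degree functions of \cite{LR}.

Given a subobject $F$, choose a subobject $F'$ of least rank with
$\phi_c(F')\geq\phi_c(F)$, and let $K'$ be its kernel. By Lemma
\ref{image}(2),
$$\mu^-_{H,S_c}(F')\geq\rho_c\ \text{ if }F'\neq0,\qquad
\mu^+_{H,S_c}(K')\leq-\rho_c\ \text{ if }K'\neq0.$$
So $F'$ is a subobject for every $(B,\beta,\alpha)$ with class $c$, and
$h(c)$ does not depend on our choice. Moreover $F'$ is a subobject for
the triple $(S_{c'},0,\rho_{c'})$, which has class $c'$, whenever
$c'\in\mathcal{U}$ and $|\la c'-c,H\ra|<\rho_c$. By \eqref{affine},
$\phi_c(F')$ is an affine function of $c$. Hence
$$h(c)\leq sh(c')+(1-s)h(c'')\qquad
\text{if }c=sc'+(1-s)c'',\quad0\leq s\leq1,$$
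provided that $c'$ and $c''$ are both this close to $c$. On a compact
segment in $\mathcal{U}$ the radius $\rho_c$ is bounded away from zero.
So the finite function $h$ is convex on all sufficiently short
subsegments, and therefore on $\mathcal{U}$.

The sheaf $E$ is tilt-semistable exactly where $h(c)=0$, and this
locus is convex. It follows that $t_B(E)$ depends only on $\xi$ and is
a convex function $t(\xi)$ of it. As $\xi$ is affine in $B$, this is
the asserted convexity. Finally $\tau=\tau(\xi)$ is positively
homogeneous in $\xi$. The function $s\mapsto t(s\xi)-s\tau(\xi)$ on
$[0,\infty)$ is convex and bounded above by $T(D)$, so it is
non-increasing. Its values at $s=1$ and $s=0$ give
$t(\xi)-\tau(\xi)\leq t(0)=t_{B_0}(E)$.
\end{proof}

\section{Sharpness of the bounds}\label{S7}

In both examples $r\geq1$ is arbitrary and
$\delta=\mu-\mu^{\max}_{H,B}(E)$.

\begin{example}\label{ex1}
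We show that $t_0$ is attained. Let $X$ be the Hirzebruch surface with
a section $C$ such that $C^2=-e\leq0$, and let $\ell$ be a fiber. Take
$H=C+(e+1)\ell$, so that $HC=1$ and $H^2=e+2$. For $j\geq e+r$, choose
$r$ linearly independent classes in
$\Ext^1(\cO_C(-j),\cO_X)=H^0(\cO_C(j-e))$. They define an extension
$$0\to\cO_X^{\oplus r}\to E\to\cO_C(-j)\to0.$$
These classes stay non-zero on every non-zero subsheaf of $\cO_C(-j)$,
so $E$ is torsion free.

Suppose that $E$ has a torsion free quotient $Q\neq0$ with
$Hc_1(Q)\leq0$. Since $\cO_X^{\oplus r}\to Q$ is generically surjective,
some direct summand $\cO_X^{\oplus\rk Q}$ embeds in $Q$. By degree this
embedding is an isomorphism in codimension one, hence an isomorphism.
We get a map $E\to\cO_X$ which is non-zero on $\cO_X^{\oplus r}$,
contrary to linear independence. As $Hc_1(E)=1$, it follows that $E$ is
$\mu_H$-stable, with
$$\delta=\frac1{r(e+2)},\qquad D=\frac{2rj-(r+1)e}{r^2(e+2)}.$$

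The class $C-\ell$ lies in $H^\perp$ and $|C-\ell|=1$. Choose $B$ with
$\xi=b(C-\ell)$ and $b\geq(e+1)\delta$. Then $\xi+(e+1)bH=(e+2)bP$,
where $P=C+e\ell$ is nef and $PC=0$. Since
$E\subset\cO_X(C)^{\oplus r}$, every non-zero subsheaf $F$ has
$\la P,\gamma_F\ra\geq0$, with equality for $F=\cO_X^{\oplus r}$. Thus
$\tau=(e+1)b$ and $\kappa=b-(e+1)\delta$.

For $F=\cO_X^{\oplus r}$ we have
$\gamma_F=\delta H+(e+1)\delta(C-\ell)$, and \eqref{phi} gives
$$\phi(F)=r\big((t-\delta)^2-\kappa^2-t^2+\oD\big)=2r\delta(t_0-t).$$
By \eqref{t0}, $t_0=\tau+j-(r+2)e/2r$, while $t_1\leq\tau+O(\sqrt j)$
uniformly in $b$. So for large $j$ we have $\delta<\sqrt{\oD}<t_1<t_0$.
For $t_1<t<t_0$, the sheaf $F$ is a subobject at the top of $W_t$ and
destabilizes $E$ there. We conclude that
$$t_B(E)=t_*=t_0=(e+1)b+j-\frac{(r+2)e}{2r}
\qquad\text{for all }b\geq(e+1)\delta.$$
For these sheaves the bound of Theorem \ref{sun} exceeds
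$r(e+2)b^2/2$.

The same construction with a line $C$ in $\mathbb{P}^2$ has $b=0$,
$\delta=1/r$ and again $\phi(F)=2r\delta(t_0-t)$. For large $j$ it gives
$t_B(E)=t_0=T(\oD)$.
\end{example}

\begin{example}\label{ex2}
We show that $t_1$ is attained with $b>0$. By
\cite[Corollary 1.9]{Mor}, every primitive sublattice of signature
$(1,1)$ in a sum of three hyperbolic planes is the N\'eron--Severi
lattice of an abelian surface. So there is an abelian surface $X$ with
N\'eron--Severi group $\mathbb{Z}A\oplus\mathbb{Z}\zeta$, where $A$ is
ample, $A^2=2r+2$, $A\zeta=0$ and $\zeta^2=-2$. Let $F$ be a
semi-homogeneous bundle with $\ch(F)=(r+1,A,1)$, for instance the dual
of the Fourier--Mukai transform of a line bundle defining the dual
polarization. It is slope semistable for every polarization
\cite{Muk}, and $h^0(F)=1$.

All $A$-degrees are multiples of $A^2$. Hence the subsheaves of $F$ of
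rank at most $r$ have $A$-degree $\leq0$. It follows that $E=F/\cO_X$ is
torsion free and $\mu_A$-stable. For the polarization $A$ it has
$\delta=1/r$ and $D=1/(r^2(r+1))<\delta^2$.

Proposition \ref{tau}, applied to the polarization $A$ and
$\xi=\pm\zeta$, gives a constant $M$ with
$|\zeta\gamma_G|\leq MA\gamma_G$ for all non-zero $G\subset E$. Let $H$
be an integral multiple of $A+\varepsilon\zeta$, with $\varepsilon>0$
small and rational, and let $B=A/(2r+2)$. Then $E$ is $\mu_H$-stable and
$b>0$. The inequality $\delta^2>\oD$ is unaffected by rescaling $H$, and
it holds for small $\varepsilon$. So $t_*=t_1$.

Consider the point $\beta=0$, $\alpha=\sqrt{\la B,B\ra}$. With $S=B$ and
$\rho=\alpha$ we have $u(F)=B=-u(\cO_X)$, so
$\phi(F)=\phi(\cO_X)=\phi(E)=0$. These are therefore the data of the
wall through this point, and $F\to E$ is a subobject there. Since
$rc=(r+2)B$, this wall is $W_{t_1}$. Finally $\gamma_F=2B/r$ has
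positive degree. By \eqref{affine}, $F$ destabilizes $E$ at the top of
$W_t$ for $t$ slightly smaller than $t_1$. Hence
$t_B(E)=t_*=t_1<T(\oD)$.
\end{example}

\end{document}
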